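\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\J}{\mathrm{J}}
\renewcommand{\j}{\mathrm{j}}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Br}{Br}
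\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Multijet transversality for regular maps]{Multijet transversality for regular maps \\ to algebraically Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q56, 58A20; Secondary 14R20, 14M20, 32E30}
\keywords{transversality theorem, multijet, algebraically Oka manifold, spray, ramification}

\begin{abstract}
We prove a multijet transversality theorem for regular maps from an affine manifold to an arbitrary algebraically Oka manifold $Y$.
If the source is a curve, transversality holds everywhere.
In higher dimensions, it holds over the complement of a proper subvariety of $Y$ which comes from the ramification divisors of sprays.
In particular, it holds everywhere if $Y$ has enough sprays whose singular loci have codimension at least two, whereas Kusakabe's jet transversality theorem asks for codimension greater than $\dim Y$.
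The main step is to show that singularities of codimension at least two can be removed altogether.
As an application, the global theorem holds for smooth cubic hypersurfaces and smooth quartic double spaces of dimension at least two.
\end{abstract}

\maketitle

%
%

\section{Introduction}

Thom's theorem \cite{Thom} says that the jet extension of a generic smooth map is transverse to a given submanifold of the jet space.
For regular maps, the perturbations needed to prove such a statement are provided by Gromov's sprays \cite{Gromov}.
In this paper, an algebraic manifold is a smooth irreducible complex variety of positive dimension.
It is called \emph{algebraically Oka} if every regular map $f:X\to Y$ to it from an affine manifold admits a \emph{dominating spray}, that is, a regular map $s:X\times\C^{N}\to Y$ with $s(\cdot,0)=f$ whose derivative $\partial_{t}s(x,0):\C^{N}\to\T_{f(x)}Y$ is onto for all $x\in X$.
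This property is equivalent to algebraic ellipticity \cite{LT,KZsub}.

For algebraically Oka targets, Forstneri\v{c} \cite[Theorem 4.3]{Forstneric} obtained jet transversality on compact subsets of the source.
Kusakabe \cite[Theorem 1.2]{Kusakabe} obtained it on the whole source under the following assumption, in which $\Sing(s)$ is the set where $s$ fails to be a submersion.
\begin{enumerate}
\item[(K)] $Y$ is covered by Zariski open sets $U$ whose inclusions admit dominating sprays $s:U\times\C^{N}\to Y$ with $\dim\Sing(s)<N$.
\end{enumerate}
Thus $\Sing(s)$ must have codimension greater than $\dim Y$.
He verified (K) for locally flexible manifolds, and asked whether (K), or equivalently the global transversality theorem, holds for all algebraically Oka manifolds \cite[Remark 3.1 and Question 3.2]{Kusakabe}.

We show that only the \emph{divisorial} part of $\Sing(s)$ matters, and that even this part is harmless if the source is a curve.

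\begin{definition}
\label{definition:admissible}
Let $Y$ be an algebraic manifold.
\begin{enumerate}[leftmargin=*]
\item A \emph{local spray} at $y\in Y$ is a regular map $s:U\times\C^{N}\to Y$, where $U$ is a Zariski open neighborhood of $y$, such that $s(\cdot,0)$ is the inclusion.
Its \emph{branch locus} $\Br(s)\subset Y$ is the Zariski closure of the image of the union of the codimension one components of $\Sing(s)$.
\item A Zariski closed set $\Delta\subset Y$ is \emph{admissible} if for each $y\in Y\setminus\Delta$ the space $\T_{y}Y$ is spanned by the images of $\partial_{t}s(y,0)$, where $s$ runs over the local sprays at $y$ with $\Br(s)\subset\Delta$.
\end{enumerate}
\end{definition}

Every algebraically Oka manifold $Y$ has an admissible set $\Delta\neq Y$.
Indeed, cover $Y$ by finitely many affine open sets, take dominating sprays over their inclusions, and let $\Delta$ be the union of the branch loci.
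This is a proper subset by Sard's theorem.

Let $X^{(r)}\subset X^{r}$ be the set of $r$-tuples of distinct points of $X$.
The \emph{multijet bundle} $\J^{k}_{r}(X,Y)\to X^{(r)}$ is the restriction of the $r$-th power of the $k$-jet bundle $\J^{k}(X,Y)\to X$, and a holomorphic map $f:X\to Y$ defines a section $\j^{k}_{r}f$ of it.
If $A\subset X^{(r)}$ is a submanifold, we regard $\j^{k}_{r}f|_{A}$ as a map to the manifold $\J^{k}_{r}(X,Y)|_{A}$.
The following is our main result.

\begin{theorem}
\label{theorem:main}
Let $Y$ be an algebraically Oka manifold and $\Delta\subset Y$ be an admissible set.
Let $X$ be an affine manifold, $X_{0}\subset X$ be Zariski closed, $K\subset X$ be compact, and $k\geq0$, $r\geq1$ be integers.
For each $l\in\N$, let $1\leq r_{l}\leq r$ and let
\[
A_{l}\subset X^{(r_{l})},\qquad B_{l}\subset\J^{k}_{r_{l}}(X,Y)|_{A_{l}}
\]
be locally closed complex submanifolds.
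Then every regular map $f_{0}:X\to Y$ is a uniform limit on $K$ of regular maps $f:X\to Y$ with the following properties:
\begin{enumerate}
\item $\j^{k+1}f=\j^{k+1}f_{0}$ on $X_{0}$.
\item There is a Zariski open set $\Omega\subset X$ containing $K\cup X_{0}\cup f^{-1}(Y\setminus\Delta)$ such that $\j^{k}_{r_{l}}f|_{A_{l}}$ is transverse to $B_{l}$ on $A_{l}\cap(\Omega\setminus X_{0})^{(r_{l})}$ for all $l\in\N$.
\end{enumerate}
In particular, $\Omega=X$ if $\Delta=\emptyset$.
If $\dim X=1$, then one can achieve $\Omega=X$ for every algebraically Oka manifold $Y$.
\end{theorem}

Conditions on jets of order less than $k$ are included by pulling them back to $\J^{k}_{r_{l}}(X,Y)$.
If $r_{l}=1$, then by (1) the map $f$ is also transverse at each point of $A_{l}\cap X_{0}$ at which $f_{0}$ is.
Hence the case $r=1$, $\Delta=\emptyset$ contains Kusakabe's theorem.\footnote{In \cite{Kusakabe}, $B_{l}$ is a submanifold of the whole jet space. If its projection to $X$ is transverse to $A_{l}$, we replace $B_{l}$ by its part over $A_{l}$, and the two notions of transversality agree. Some proviso of this kind is needed, as the example $A_{l}=\{x\}$, $B_{l}=\{x\}\times Y$ shows.}

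For curves, Theorem \ref{theorem:main} removes the assumption (K) completely.
Applying it to the jets with zero derivative and to the pairs of jets with equal values, we obtain the following.

\begin{corollary}
Let $Y$ be an algebraically Oka manifold.
Every regular map from a smooth affine curve to $Y$ can be approximated uniformly on compacts by regular immersions if $\dim Y\geq2$, and by injective regular immersions if $\dim Y\geq3$.
\end{corollary}

For sources of any dimension, the codimension $\dim Y+1$ in (K) is lowered to two.
This is the weakest nonvacuous bound, since codimension at least one holds for every local spray.
Moreover, this bound already yields sprays without any singularities.

\begin{corollary}
\label{corollary:equivalence}
For an algebraic manifold $Y$, the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item The empty set is admissible. That is, each tangent space of $Y$ is spanned by the derivatives of local sprays which are submersive outside a set of codimension at least two.
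\item For every regular map $f:X\to Y$ from an irreducible affine variety there is a regular map $s:X\times\C^{N}\to Y$ such that $s(\cdot,0)=f$ and $s(x,\cdot)$ is a submersion on all of $\C^{N}$ for every $x\in X$.
\item $Y$ is algebraically Oka, and the conclusion of Theorem \ref{theorem:main} always holds with $\Omega=X$.
\item $Y$ satisfies {\rm(K)}.
\end{enumerate}
If these conditions hold, then there is a surjective regular submersion from an affine space onto $Y$.
\end{corollary}

The last assertion is an algebraic counterpart of \cite[Corollary 1.6]{Kusakabe}.
It needs no compactness, but gives no bound on the dimension of the affine space.
We do not know whether every algebraically Oka manifold satisfies (1).
Kusakabe's question therefore remains open for sources of dimension at least two (see Remark \ref{remark:divisor}).

We give two applications.
Smooth cubic hypersurfaces of dimension at least two are algebraically Oka by a theorem of Kaliman and Zaidenberg \cite{KZcubic}.
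Dvorsky, Kaliman and Zaidenberg \cite{DKZ} proved the same for quartic double spaces, and for complements of codimension two subvarieties in both classes.
By controlling the ramification in their construction, we obtain the global transversality theorem for all these manifolds.

\begin{corollary}
\label{corollary:cubic}
Let $n\geq2$, and let $Y$ be a smooth cubic hypersurface in $\PP^{n+1}$ or a double cover of $\PP^{n}$ branched along a smooth quartic.
Then $Y\setminus Z$ satisfies the conditions in Corollary \ref{corollary:equivalence} for every (possibly empty) Zariski closed set $Z\subset Y$ of codimension at least two.
\end{corollary}

A smooth cubic threefold is not locally flexible.
Otherwise it would be birational to the product of a line and a unirational surface, and hence rational, contrary to \cite{CG}.

Complete rational manifolds are algebraically Oka by the results of Banecki \cite{Banecki} and Kaliman \cite{Kaliman}.
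For them, the exceptional set in Theorem \ref{theorem:main} is small.

\begin{corollary}
\label{corollary:rational}
If $Y$ is a complete rational manifold, then Theorem \ref{theorem:main} holds with a set $\Delta\subset Y$ of codimension at least two.
\end{corollary}

The proof in \cite{Kusakabe} composes sprays and counts dimensions.
This alone cannot give our result, because a composed spray is singular wherever its last factor is.
In Section \ref{section:sing}, we instead reparametrize a spray so that it misses its singular locus.
We do this over one scheme-theoretic point of $X$ at a time, and conclude by induction on the dimension of the local ring.
Theorem \ref{theorem:main} and Corollary \ref{corollary:equivalence} are proved in Section \ref{section:proof}, where curves are treated by deformation theory.
Section \ref{section:applications} contains the applications.

%
%

\section{Removing singularities of algebraic sprays}
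\label{section:sing}

In this section, $Y$ is an algebraic manifold and $\Delta\subset Y$ is admissible.
We assume that $Y$ is algebraically Oka or that $\Delta=\emptyset$.
Our goal is the following theorem.

\begin{theorem}
\label{theorem:spray}
Every regular map $f:X\to Y$ from an irreducible affine variety admits a dominating spray $s:X\times\C^{N}\to Y$ such that $\partial_{t}s(x,t)$ is onto whenever $s(x,t)\notin\Delta$.
\end{theorem}

We use the language of schemes, and all morphisms to $Y$ are over $\C$.
The first lemma is a form of Gromov's extension lemma \cite[3.5.B]{Gromov} (cf.\ \cite[Lemma 2.2]{Kusakabe} and \cite{KZcubic}).

\begin{lemma}
\label{lemma:rescaling}
Let $R$ be an integral $\C$-algebra, $0\neq g\in R$ and $t=(t_{1},\ldots,t_{m})$.
Let $f:\Spec R\to Y$ and $F:\Spec R_{g}[t]\to Y$ be morphisms with $F(\cdot,0)=f$ on $\Spec R_{g}$.
Then for all large $k$ the map $F(x,g^{k}t)$ extends to a morphism $\Spec R[t]\to Y$ which coincides with $f\circ\pr$ on the subschemes $\{t=0\}$ and $\{g^{2}=0\}$.
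\end{lemma}

\begin{proof}
Since $Y$ is separated, an extension is unique, and the claim is local on $\Spec R$.
We may thus assume that $f$ takes values in an affine open set $V\subset Y$.
Let $y_{1},\ldots,y_{e}$ generate the algebra $\cO(V)$.
The closed set $F^{-1}(Y\setminus V)$ misses $\{t=0\}$, so it lies in the zero set of some $q\in1+(t)R_{g}[t]$.
On $\{q\neq0\}$ we can write
\[
y_{i}\circ F=y_{i}\circ f+p_{i}/q^{a},\qquad p_{i}\in(t)R_{g}[t].
\]
For large $k$, the polynomials $q(g^{k}t)-1$ and $p_{i}(g^{k}t)$ belong to $g^{2}(t)R[t]$.
After the substitution $t\mapsto g^{k}t$, the formula therefore defines a morphism to $V$ on the open set $\{q(g^{k}t)\neq0\}\subset\Spec R[t]$.
This set contains $\{g=0\}$, and the morphism glues with $F(x,g^{k}t)$ to the required extension.
\end{proof}

A \emph{spray over $\id_{Y}$} consists of an algebraic vector bundle $p:E\to Y$ and a regular map $s:E\to Y$ with $s(0_{y})=y$.
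A finite family of such sprays \emph{dominates at $y$} if the spaces $\der s_{0_{y}}(E_{y})$ span $\T_{y}Y$.

\begin{lemma}
\label{lemma:global}
There is a finite family of sprays over $\id_{Y}$ which dominates at every point.
There is also a finite family $(E_{j},p_{j},s_{j})$, $j=1,\ldots,a$, of sprays over $\id_{Y}$ such that
\begin{enumerate}[(i)]
\item it dominates at every point of $Y\setminus\Delta$,
\item $s_{j}=p_{j}$ on $p_{j}^{-1}(\Delta)$, and
\item $s_{j}$ maps every prime divisor contained in $\Sing(s_{j})$ into $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:U\times\C^{N}\to Y$ be a local spray with $U$ affine.
Then $Y\setminus U$ is the support of an effective divisor $D$.
The natural map from $E=\cO_{Y}(-kD)^{\oplus N}$ to $Y\times\C^{N}$ is locally the multiplication by $g^{k}$, where $g$ is an equation of $D$.
By Lemma \ref{lemma:rescaling}, for large $k$ its composition with $s$ extends to a spray $E\to Y$.
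This spray agrees with the bundle projection to first order along $E|_{D}$, so it is a submersion there.

For the second family, we apply this to the local sprays in Definition \ref{definition:admissible}, after shrinking their domains so that $U\cap\Delta=\emptyset$.
Finitely many of them suffice, since domination is a Zariski open condition.
If $\Delta=\emptyset$, this family also serves as the first one.
Otherwise $Y$ is algebraically Oka, and we extend dominating sprays over the members of a finite affine cover.
\end{proof}

The next lemma provides the reparametrizations.
Its first step uses the flows of Gromov \cite{Gromov} and Winkelmann \cite{Winkelmann}, and the dimension count for iterated sprays from \cite[\S2]{Kusakabe}.
Its last step uses Broughton's polynomial $a+a^{2}b$ \cite{Broughton}.

\begin{lemma}
\label{lemma:avoid}
Let $\kappa$ be a field of characteristic zero, and let $S\subset\A^{n}_{\kappa}$ be a closed set of codimension at least two which misses $L=\A^{d}_{\kappa}\times\{0\}$.
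Then there is a smooth $\kappa$-morphism $\psi:L\times\A^{m'}_{\kappa}\to\A^{n}_{\kappa}\setminus S$, for some $m'$, whose restriction to $L\times\{0\}$ is the inclusion of $L$.
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$.
Put $V=\A^{n}\setminus S$.
In this proof, points are geometric points.
Each general choice is made in a dense open subset of an affine space, and so it can be made over the infinite field $\kappa$.

\emph{Step 1.}
Let $x\in V$.
For general $v\in\kappa^{n}$, the projective line through $x$ in the direction $v$ misses the closure of $S$ in $\PP^{n}$.
The projection along $v$ then maps $S$ onto a closed set which does not contain the image of $x$.
Hence there is a polynomial $h$ over $\kappa$ with $\partial_{v}h=0$, $h|_{S}=0$ and $h(x)\neq0$.
The flow $z\mapsto z+th(z)v$ preserves $V$.
By quasi-compactness, finitely many vector fields $hv$ of this kind span the tangent bundle of $V$.
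Composing their flows, we get $\Phi:V\times\A^{e}\to V$ such that each $\Phi(\cdot,t)$ is an automorphism, $\Phi(\cdot,0)=\id$, and $\partial_{t}\Phi(x,0)$ is onto for all $x$.

Put $m=2(d+n)+3$ and $\ell=d+m+1$.
Define $G:V\times(\A^{e})^{\ell}\to V$ by
\[
G(x_{0},t_{1},\ldots,t_{\ell})=x_{\ell},\qquad x_{i}=\Phi(x_{i-1},t_{i}),
\]
and let $\Sigma$ be the set where $\partial_{t}G$ is not onto.
It misses $V\times\{0\}$.
At a point of $\Sigma$, none of the maps $\partial_{t}\Phi(x_{i-1},t_{i})$ is onto.
Given $x_{0},t_{1},\ldots,t_{i-1}$, this confines $t_{i}$ to a proper closed subset of $\A^{e}$.
Thus every fiber of $\Sigma\to V$ has codimension at least $\ell$ in $\A^{e\ell}$.

\emph{Step 2.}
Let $Q$ be the space of polynomial maps $q:L\times\A^{m}\to\A^{e\ell}$ of degree at most two which vanish on $L\times\{0\}$.
Set
\[
G_{q}(\tau,u)=G(\tau,q(\tau,u)),\qquad(\tau,u)\in L\times\A^{m}.
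\]
Then $G_{q}(\tau,0)=\tau$.
At a point $(\tau,0)$, the linear map $q\mapsto\partial_{u}G_{q}(\tau,0)$ is onto the space of $n\times m$ matrices.
The matrices of rank less than $n$ have codimension $m-n+1>d$.
Hence $G_{q}$ is a submersion along $L\times\{0\}$ for general $q$.

At a point with $u\neq0$, the $1$-jet of $q\in Q$ can be prescribed arbitrarily.
Since $\ell>d+m$, for general $q$ no point $(\tau,q(\tau,u))$ lies in $\Sigma$.
Moreover, the map
\[
(\tau,u,q)\longmapsto\j^{1}G_{q}(\tau,u)\in\J^{1}(L\times\A^{m},V)
\]
is smooth on the open set where $u\neq0$ and $(\tau,q(\tau,u))\notin\Sigma$.
The $1$-jets of rank $n-i$ form a smooth subvariety of codimension $i(d+m-n+i)$, and this number exceeds $d+m$ if $i\geq2$.
Apply generic smoothness to the projections to $Q$ of the preimages of these subvarieties.
It follows that for general $q$ the closed set $C=\Sing(G_{q})$ is empty or smooth of dimension $n-1$, and is disjoint from $L\times\{0\}$.
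We fix such a $q$.

\emph{Step 3.}
Since $d+m-2\geq2\max\{d,n-1\}+1$, a general linear projection $z:L\times\A^{m}\to\A^{d+m-2}$ restricts to a closed embedding of the smooth variety $C\sqcup(L\times\{0\})$.
Complete it to linear coordinates $(z,w)$ with $w\in\A^{2}$.
Then there is a polynomial map $\rho:\A^{d+m-2}\to\A^{2}$ such that $w-\rho(z)$ equals $(0,0)$ on $C$ and $(1,0)$ on $L\times\{0\}$.
Consider
\[
\beta=(\beta_{1},\beta_{2}):\A^{3}\to\A^{2},\qquad\beta_{1}=1+a+a^{2}b,\quad\beta_{2}=a+c\beta_{1}.
\]
The form $\der\beta_{1}$ has no zeros and $\partial_{c}\beta=(0,\beta_{1})$, so $\beta$ is smooth where $\beta_{1}\neq0$.
Where $\beta_{1}=0$, we have $\beta_{2}=a\neq0$ and $\der\beta_{1}\wedge\der\beta_{2}=a^{2}\,\der b\wedge\der a\neq0$.
Thus $\beta$ is smooth and omits $(0,0)$, and $\beta(0)=(1,0)$.

Consequently, the map $(z,a,b,c)\mapsto(z,\rho(z)+\beta(a,b,c))$ is smooth and omits $C$.
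It sends $(z(\tau,0),0)$ to the point $(\tau,0)$.
Let $\psi$ be its composition with $G_{q}$.
Since $\tau\mapsto(z(\tau,0),0)$ is a linear injection, a linear change of coordinates in the source puts $\psi$ in the required form.
\end{proof}

From now on, $R$ denotes a localization of the coordinate ring of an irreducible affine variety.
We write $\A^{d}_{R}=\Spec R[\tau_{1},\ldots,\tau_{d}]$.

\begin{definition}
Let $f:\A^{d}_{R}\to Y$ be a morphism.
\begin{enumerate}[leftmargin=*]
\item We denote by $C(f)\subset\A^{d}_{R}$ the closed set where $\partial_{\tau}f:\cO^{\oplus d}\to f^{*}\T Y$ is not onto, and put $C^{\circ}(f)=C(f)\setminus f^{-1}(\Delta)$.
\item An \emph{enlargement} of $f$ is a morphism $F:\A^{d+m}_{R}\to Y$, for some $m\geq0$, with $F(\tau,0)=f(\tau)$.
\end{enumerate}
\end{definition}

An enlargement of an enlargement is an enlargement.
The sets $C(f)$ and $C^{\circ}(f)$ are compatible with localization of $R$ and with restriction to fibers over $\Spec R$.
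The complement of $C(f)$ is the smooth locus of $(f,\pr):\A^{d}_{R}\to Y\times\Spec R$.

Given a spray $(E,p,s)$ over $\id_{Y}$, choose sections $e_{1},\ldots,e_{m}$ which generate $f^{*}E$ on the affine scheme $\A^{d}_{R}$.
They define a morphism
\[
\varepsilon:\A^{d+m}_{R}\to E,\qquad\varepsilon(\tau,t)=t_{1}e_{1}(\tau)+\cdots+t_{m}e_{m}(\tau),
\]
and an enlargement $f*s=s\circ\varepsilon$ of $f$.
The image of the derivative of $f*s$ at $(\tau,0)$ is the sum of the image of $\partial_{\tau}f$ and $\der s(E_{f(\tau)})$.
In particular, successive use of the first family in Lemma \ref{lemma:global} gives an enlargement $f_{1}$ of $f$ such that
\begin{equation}
\label{equation:dominating}
C(f_{1})\cap(\A^{d}_{R}\times\{0\})=\emptyset.
\end{equation}
All further enlargements of $f_{1}$ inherit this property.

\begin{lemma}
\label{lemma:fiber}
If $R$ is local, then every morphism $f:\A^{d}_{R}\to Y$ has an enlargement $F$ such that $C^{\circ}(F)$ misses the fiber over the closed point.
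\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field.
We first study a single enlargement $h*s$, where $(E,p,s)$ satisfies (ii) and (iii) in Lemma \ref{lemma:global}, and $h:\A^{e}_{R}\to Y$ is a morphism with $\A^{e}_{\kappa}\not\subset C(h)$.
Let $\xi$ be a codimension one point of $\A^{e+m}_{\kappa}$ which lies in $C^{\circ}(h*s)$.
We claim that
\begin{equation}
\label{equation:vertical}
\overline{\{\xi\}}=\overline{\{\zeta\}}\times\A^{m}_{\kappa}\quad\text{for a codimension one point $\zeta$ of $\A^{e}_{\kappa}$ lying in $C^{\circ}(h)$.}
\end{equation}

Suppose that $\xi$ lies over the generic point of $\A^{e}_{\kappa}$.
The map $\A^{e}_{\kappa}\to Y_{\kappa}$ is smooth at that point, so $\varepsilon:\A^{e+m}_{\kappa}\to E_{\kappa}$ is smooth at $\xi$.
Since $E_{\kappa}\to E$ is flat, the point $\varepsilon(\xi)\in E$ has codimension at most one.
Its image under $s$ is not in $\Delta$, so $s$ is smooth at $\varepsilon(\xi)$ by (iii).
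The chain rule gives $\xi\notin C(h*s)$, a contradiction.
Thus $\xi$ is the generic point of the fiber over a codimension one point $\zeta$.
The closed set $C(h*s)$ then contains $(\zeta,0)$, so $\zeta\in C(h)$.
Finally, $h(\zeta)\notin\Delta$ by (ii).
This proves \eqref{equation:vertical}.

Take $f_{1}$ as in \eqref{equation:dominating}, and use the second family in Lemma \ref{lemma:global} to form
\[
f_{2}=(\cdots(f_{1}*s_{1})*\cdots)*s_{a}:\A^{n}_{R}\to Y.
\]
Suppose that $C^{\circ}(f_{2})$ contains a codimension one point of $\A^{n}_{\kappa}$.
Applying \eqref{equation:vertical} repeatedly, we find a point $\zeta$ with $f_{1}(\zeta)\notin\Delta$ and $(\zeta,0)\in C(f_{2})$.
This contradicts (i) in Lemma \ref{lemma:global}.
Hence the closure $S$ of $C^{\circ}(f_{2})\cap\A^{n}_{\kappa}$ has codimension at least two.
It is contained in $C(f_{2})$, so it misses $\A^{d}_{\kappa}\times\{0\}$.

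Let $\psi$ be given by Lemma \ref{lemma:avoid}.
Lift its coefficients to $R$ so that the lift $\tilde\psi$ still satisfies $\tilde\psi(\tau,0)=(\tau,0)$.
Then $F=f_{2}\circ\tilde\psi$ is an enlargement of $f$.
Since $\psi$ is smooth and omits $S$, the set $C^{\circ}(F)$ misses the closed fiber.
\end{proof}

Lemma \ref{lemma:fiber} gives no control over the other fibers.
We now repair them without disturbing those which are already good.
The passage from local rings to the whole base is in the spirit of Quillen's patching \cite{Quillen}.

\begin{proposition}
\label{proposition:enlargement}
Every morphism $f:\A^{d}_{R}\to Y$ has an enlargement $F$ with $C^{\circ}(F)=\emptyset$.
\end{proposition}

\begin{proof}
Let $b(f)\subset\Spec R$ be the image of $C^{\circ}(f)$.
It is constructible by Chevalley's theorem.
Call a ring \emph{good} if the proposition holds over it for all $d$ and all morphisms.
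We first prove the following claim.
\begin{enumerate}
\item[$(*)$] If $R_{\fp}$ is good for each $\fp\in b(f)$, then $f$ has an enlargement $F$ with $b(F)=\emptyset$.
\end{enumerate}

Among the enlargements $F$ of $f$ with $b(F)\subset b(f)$, choose one for which the closure of $b(F)$ is minimal.
This is possible since $R$ is Noetherian.
Let $\A^{n}_{R}$ be its domain, and suppose that there is a point $\fp\in b(F)$.
Over $R_{\fp}$, the map $F$ has an enlargement $F'$ with $b(F')=\emptyset$.
Since $Y$ is of finite type, $F'$ extends to an enlargement of $F$ over $R_{g}$ for some $g\notin\fp$.
The constructible set $b(F')\subset\Spec R_{g}$ contains no generization of $\fp$, so its closure does not contain $\fp$.
After replacing $g$ by a multiple outside $\fp$, we may assume that $b(F')=\emptyset$ over $R_{g}$.

Apply Lemma \ref{lemma:rescaling} to the ring $\cO(\A^{n}_{R})$, rescaling only the new variables of $F'$.
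This gives an enlargement $F''$ of $F$ over $R$.
Over $\{g\neq0\}$, it differs from $F'$ by a linear change of variables.
Over $\{g=0\}$, it is the composition of $F$ with a projection.
Hence $b(F'')=b(F)\cap\{g=0\}$.
The closure of this set does not contain $\fp$, which contradicts minimality.
This proves $(*)$.

Next, we show that every local ring $R$ is good, by induction on $\dim R$.
By Lemma \ref{lemma:fiber}, we may enlarge a given $f$ so that $b(f)$ does not contain the closed point.
Then $\dim R_{\fp}<\dim R$ for all $\fp\in b(f)$, and $(*)$ applies.
Now that all local rings are good, $(*)$ proves the proposition for every $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:spray}]
Take $R=\cO(X)$ and $d=0$.
Enlarge $f$ as in \eqref{equation:dominating}, and apply Proposition \ref{proposition:enlargement} to the result.
\end{proof}

%
%

\section{Proof of Theorem \ref{theorem:main}}
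\label{section:proof}

We keep the notation of Theorem \ref{theorem:main}, and we may assume $X_{0}\neq X$.
As in \cite[\S4]{Forstneric} and \cite[\S3]{Kusakabe}, the last step is the usual parametric transversality argument.

\begin{lemma}
\label{lemma:Sard}
Let $f_{w}:X\to Y$ be a holomorphic family of maps parametrized by a complex manifold $M$, and let $O\subset X\times M$ be open, with slices $O_{w}\subset X$.
Assume that for all $w\in M$, $1\leq i\leq r$ and $x\in O_{w}^{(i)}$, the map
\[
M\to\J^{k}_{i}(X,Y)_{x},\qquad w'\mapsto\j^{k}_{i}f_{w'}(x)
\]
is a submersion at $w$.
Then for almost every $w\in M$, the map $\j^{k}_{r_{l}}f_{w}|_{A_{l}}$ is transverse to $B_{l}$ on $A_{l}\cap O_{w}^{(r_{l})}$ for all $l\in\N$.
\end{lemma}

\begin{proof}
The set of $(x,w)\in A_{l}\times M$ with $x\in O_{w}^{(r_{l})}$ is open.
On this set, $(x,w)\mapsto\j^{k}_{r_{l}}f_{w}(x)$ is a map over $A_{l}$ which is submersive on each fiber.
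It is therefore a submersion to $\J^{k}_{r_{l}}(X,Y)|_{A_{l}}$, and the preimage of $B_{l}$ is a manifold.
Transversality holds when $w$ is a regular value of the projection from this manifold to $M$.
Since there are only countably many $l$, Sard's theorem gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} for arbitrary $X$]
Let $s:X\times\C^{N}\to Y$ be the spray over $f_{0}$ given by Theorem \ref{theorem:spray}.
Embed $X$ in an affine space, and let $g_{1},\ldots,g_{e}$ generate the $(k+2)$-th power of the ideal of $X_{0}$.
Let $W$ be the finite-dimensional space of maps $X\to\C^{N}$ spanned by the products $g_{j}P$, where $P$ is a polynomial map of degree less than $r(k+1)$.
Given at most $r$ points of $X\setminus X_{0}$, some linear combination of the $g_{j}$ vanishes at none of them.
By polynomial interpolation, the $k$-jets of $w\in W$ at these points can thus be prescribed arbitrarily.

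For $w\in W$, put
\[
f_{w}(x)=s(x,w(x)),\qquad\Omega_{w}=\{x\in X:\partial_{t}s(x,w(x))\text{ is onto}\}.
\]
Each $f_{w}$ satisfies (1).
The set $\Omega_{w}$ is Zariski open and contains $X_{0}\cup f_{w}^{-1}(Y\setminus\Delta)$.
If $w$ is small, then $\Omega_{w}$ also contains $K$, and $f_{w}$ is close to $f_{0}$ on $K$.

If $x\in\Omega_{w}$, then $(\pr_{X},s)$ is a submersion at $(x,w(x))$.
In suitable local coordinates over $X$ it is a linear projection, so it induces a submersion on $k$-jets of sections at $x$.
Hence Lemma \ref{lemma:Sard} applies with $M=W$ and $O_{w}=\Omega_{w}\setminus X_{0}$.
For almost every small $w$, the map $f=f_{w}$ and the set $\Omega=\Omega_{w}$ have the required properties.
\end{proof}

For curves, we use a spray only to make a normal bundle sufficiently positive, and then leave the family given by the spray.
This is modeled on the theory of free curves \cite[II.3]{Kollar} and its logarithmic version \cite{KM}.
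We need the following theorem of Kodaira \cite{Kodaira}.
If a compact submanifold $V_{0}$ of a complex manifold has normal bundle $\cN_{0}$ with $H^{1}(\cN_{0})=0$, then it belongs to a holomorphic family of compact submanifolds $V_{m}$, parametrized by a ball $M$, such that the characteristic map $\T_{m}M\to H^{0}(\cN_{m})$ is an isomorphism for every $m\in M$.

\begin{proof}[Proof of Theorem \ref{theorem:main} with $\Omega=X$ when $\dim X=1$]
Let $\overline X$ be the smooth completion of $X$, and let $g$ be its genus.
By the theorems of Nagata and Hironaka, $Y$ has a smooth completion $\overline Y$ whose boundary is a (possibly empty) simple normal crossing divisor $D_{1}\cup\cdots\cup D_{e}$.
The set $X_{0}$ is finite.
Fix $x_{*}\in X\setminus X_{0}$ and put
\[
q=(k+2)(r+\#X_{0})+2g.
\]
Let $s:X\times\C^{N}\to Y$ be any dominating spray over $f_{0}$.
Choose a finite-dimensional space $W$ of regular maps $X\to\C^{N}$ whose $(k+1)$-jets vanish on $X_{0}$ and which realize all $(q-1)$-jets at $x_{*}$.

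\emph{Step 1.}
The indeterminacy locus of the rational map $F:\overline X\times W\dashrightarrow\overline Y$ given by $F(x,w)=s(x,w(x))$ has codimension at least two.
Hence $F$ is regular on $\overline X\times W'$ for a dense Zariski open set $W'\subset W$.
Since $F(X\times W')\subset Y$, we have $F^{*}D_{i}=\Gamma_{i}\times W'$ for effective divisors $\Gamma_{i}$ supported in $\overline X\setminus X$.
Let $\gamma_{i}$ and $\delta_{i}$ be the canonical sections of $\cO(\Gamma_{i})$ and $\cO(D_{i})$.
Define $Z$ to be the space of tuples $(x,y,u_{1},\ldots,u_{e})$, where $(x,y)\in\overline X\times\overline Y$ and $u_{i}$ is an isomorphism from the fiber of $\cO(\Gamma_{i})$ at $x$ to the fiber of $\cO(D_{i})$ at $y$, such that
\[
\delta_{i}(y)=u_{i}\gamma_{i}(x),\qquad i=1,\ldots,e.
\]
For fixed $x$, these equations have independent differentials.
Indeed, if $\gamma_{i}(x)\neq0$, then the $i$-th equation determines $u_{i}$, which occurs in no other equation.
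The remaining equations are $\delta_{i}(y)=0$, and the $D_{i}$ have normal crossings.
Thus $Z$ is a manifold and $Z\to\overline X$ is a submersion.
Over $X$ we have $Z|_{X}=X\times Y$.
The equalities $F^{*}D_{i}=\Gamma_{i}\times W'$ lift $F$ to a holomorphic family of sections $\overline X\to Z$ parametrized by $W'$.
Conversely, every holomorphic section of $Z\to\overline X$ gives a map $X\to Y$, and this map is regular by GAGA since it extends holomorphically to $\overline X\to\overline Y$.

\emph{Step 2.}
Let $\cN$ be a vector bundle on $\overline X$ such that
\begin{equation}
\label{equation:jets}
\text{the global sections of $\cN$ realize all $(q-1)$-jets at $x_{*}$.}
\end{equation}
We claim that $H^{1}(\cN(-\Gamma))=0$ for every effective divisor $\Gamma$ with $\deg\Gamma\leq q-2g$.
Otherwise Serre duality gives a nonzero map $\cN\to K_{\overline X}(\Gamma)$.
Its image is a line bundle $\mathcal L$ of degree at most $q-2$, so $h^{0}(\mathcal L)\leq q-1$.
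But the quotient $\mathcal L$ of $\cN$ also satisfies \eqref{equation:jets}, so $h^{0}(\mathcal L)\geq q$.
This proves the claim.

\emph{Step 3.}
Choose $w_{0}\in W'$ so small that $F(\cdot,w_{0})$ is close to $f_{0}$ on $K$ and $\partial_{t}s(x_{*},w_{0}(x_{*}))$ is onto.
Let $\cN_{0}$ be the normal bundle of the corresponding section of $Z$.
Differentiation in a direction $w\in W$ gives a global section of $\cN_{0}$ which equals $\partial_{t}s(x,w_{0}(x))w(x)$ on $X$.
Hence $\cN_{0}$ satisfies \eqref{equation:jets}, and $H^{1}(\cN_{0})=0$.

Take Kodaira's family, parametrized by a ball $M\ni0$.
After shrinking $M$, its members are sections of $Z$, and so they define regular maps $h_{m}:X\to Y$ with $h_{0}=F(\cdot,w_{0})$.
The map $m\mapsto\j^{q-1}h_{m}(x_{*})$ is a submersion at $0$, and we may assume that it is a submersion on $M$.
Then every $\cN_{m}$ satisfies \eqref{equation:jets}.
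Let $x_{1},\ldots,x_{i}$ be distinct points of $X\setminus X_{0}$, where $0\leq i\leq r$, and put
\[
\Gamma=(k+2)X_{0}+(k+1)(x_{1}+\cdots+x_{i}).
\]
By Step 2, the restriction $\T_{m}M=H^{0}(\cN_{m})\to H^{0}(\cN_{m}|_{\Gamma})$ is onto for every $m$.
It is the derivative of the map which sends $m$ to the $(k+1)$-jets of $h_{m}$ on $X_{0}$ and its $k$-jets at $x_{1},\ldots,x_{i}$.
Therefore
\[
M_{0}=\{m\in M:\j^{k+1}h_{m}=\j^{k+1}f_{0}\text{ on }X_{0}\}
\]
is a submanifold through $0$, and the evaluation of the $k$-jets at $x_{1},\ldots,x_{i}$ is a submersion on $M_{0}$.
Lemma \ref{lemma:Sard} applies with $O=(X\setminus X_{0})\times M_{0}$.
For almost every $m\in M_{0}$ near $0$, the map $f=h_{m}$ has the required properties with $\Omega=X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:equivalence}]
Theorem \ref{theorem:spray} with $\Delta=\emptyset$ shows that (1) implies (2).
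If (2) holds, then $Y$ is algebraically Oka and the empty set is admissible, so (3) follows from Theorem \ref{theorem:main}.

The implication from (3) to (4) is \cite[Remark 3.1]{Kusakabe}, whose argument is as follows.
Put $n=\dim Y$, and let $s_{0}:U\times\C^{N}\to Y$ be a dominating spray over the inclusion of an affine open set.
Perturb it, keeping its $1$-jet along $U\times\{0\}$, to a map $s$ whose $1$-jet extension is transverse to the rank strata.
The jets of rank less than $n$ have codimension $N+1$, so $\dim\Sing(s)\leq n-1<N$.
Finally, (4) implies (1) since $n+1\geq2$.

For the last assertion, recall that every algebraically Oka manifold $Y$ admits a surjective regular map $\C^{n+1}\to Y$ \cite[Theorem 1.2]{KusakabeSurj}.
The spray over this map given by (2) is a surjective submersion.
\end{proof}

We close this section with two remarks on condition (1) in Corollary \ref{corollary:equivalence}.

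\begin{remark}
The conditions in Corollary \ref{corollary:equivalence} pass from $Y'$ to $Y$ along every regular map $\rho:Y'\to Y$ which has Zariski local sections at all points of $Y$ and is submersive outside a set of codimension at least two.
Indeed, let $s$ be a spray as in (2) over a section of $\rho$ on an affine open set.
Then $\rho\circ s$ is a dominating local spray on $Y$, and its singular locus $s^{-1}(\Sing(\rho))$ has codimension at least two.
\end{remark}

\begin{remark}
\label{remark:divisor}
The singular locus of a local spray $s:U\times\C^{N}\to Y$ misses $U\times\{0\}$, so each of its divisorial components dominates $U$.
Whether $\Br(s)=\emptyset$ is therefore decided over a general point $y\in U$.
For $N=1$, it just means that $s$ is a submersion along $\{y\}\times\C$.
Our method cannot remove divisorial components.
Lemma \ref{lemma:avoid} fails for a hypersurface $S$, because an equation of $S$ would pull back to a nonconstant unit on an affine space.
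\end{remark}

%
%

\section{Proofs of Corollaries \ref{corollary:cubic} and \ref{corollary:rational}}
\label{section:applications}

Let $Y$ be as in Corollary \ref{corollary:cubic}.
We use the family of birational involutions $\mu(a,\cdot)$, $a\in Y$, from \cite{KZcubic,DKZ}.
If $Y$ is a cubic, then $\mu(a,y)$ is the third point of $Y$ on the line through $a$ and $y$.
If $\pi:Y\to\PP^{n}$ is a quartic double space, then $\mu(a,y)=2a-y$, computed on the genus one curve over the line through $\pi(a)$ and $\pi(y)$.
(The convention in \cite{DKZ} differs from this by the covering involution in the variable $a$.)
The following facts are established in \cite[\S\S2--3]{DKZ}.
The manifold $Y$ is unirational, and there is a Zariski open set $O\subset Y\times Y$ such that
\begin{enumerate}[(a)]
\item $(a,y)\mapsto(a,\mu(a,y))$ is a biregular involution of $O$,
\item $O$ meets $\{a\}\times Y$ for every $a\in Y$, and
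\item for every $y\in Y$, the set $O$ meets $Y\times\{y\}$ and $\mu(\cdot,y)$ is dominant.
\end{enumerate}
An individual involution may contract divisors.
The additional fact we need is that their images move with $a$.

\begin{lemma}
\label{lemma:involution}
The rational map $\mu:Y\times Y\dashrightarrow Y$ is regular and submersive at a general point of every prime divisor $D\subset Y\times Y$.
\end{lemma}

\begin{proof}
Regularity holds since $Y$ is projective.
If $D$ does not dominate the first factor, then it meets $O$ by (b), and we are done by (a).
We may therefore assume that $D$ dominates the first factor and that $\partial_{y}\mu$ is degenerate along $D$.

Fix a general $a\in Y$.
Let $\widetilde Y$ be the blowup of $Y$ at the set $P_{a}$, where $P_{a}=\{a\}$ for a cubic and $P_{a}=\pi^{-1}(\pi(a))$ for a double space.
Projection from $a$, respectively from $\pi(a)$, defines a morphism $\eta$ from $\widetilde Y$ to a projective space.
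In both cases $K_{Y}=\cO_{Y}(1-n)$, and hence $K_{\widetilde Y}=\eta^{*}\cO(1-n)$.
The birational self-map $\iota$ of $\widetilde Y$ induced by $\mu(a,\cdot)$ satisfies $\eta\circ\iota=\eta$.
Its Jacobian is thus a nonzero section of the trivial bundle $K_{\widetilde Y}\otimes\iota^{*}K_{\widetilde Y}^{-1}$, defined outside a set of codimension at least two.
Such a section is constant, so $\iota$ is \'etale wherever it is regular.

It follows that every prime divisor of $Y$ along which $\mu(a,\cdot)$ is ramified is mapped into $P_{a}$.
Hence $\mu(a,y)\in P_{a}$ for general $(a,y)\in D$, and $\mu|_{D}$ is dominant.
By generic smoothness, $\mu|_{D}$ is submersive at a general point of $D$, and so is $\mu$.
\end{proof}

The next proof follows the construction in \cite[\S2]{DKZ}, except that the direction of the parameter line is made a variable of the spray.
This is what makes the spray a submersion.

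\begin{proof}[Proof of Corollary \ref{corollary:cubic}]
Choose a dominant rational map $\varphi:\PP^{n}\dashrightarrow Y$ and put $\nu(\lambda,y)=\mu(\varphi(\lambda),y)$.
Then $\nu$ is regular and submersive at a general point of every prime divisor $D\subset\PP^{n}\times Y$.
Indeed, if $D$ dominates $\PP^{n}$, then $\varphi\times\id$ is \'etale at a general point of $D$, and Lemma \ref{lemma:involution} applies.
Otherwise $D=D_{0}\times Y$, the map $\varphi$ is regular at a general point of $D_{0}$, and (a) and (b) apply.
Let $S\subset\PP^{n}\times Y$ be the complement of the open set where $\nu$ is regular, is submersive and takes values in $Y\setminus Z$.
Then $S$ has codimension at least two, and so does its fiber $S_{b}\subset\PP^{n}$ over a general $b\in Y$.

Fix $y_{0}\in Y\setminus Z$.
By (c), a general $\lambda_{0}\in\PP^{n}$ has the following properties: $(\varphi(\lambda_{0}),y_{0})\in O$, the map $\nu(\cdot,y_{0})$ is \'etale at $\lambda_{0}$, and $S_{b_{0}}$ has codimension at least two for $b_{0}=\nu(\lambda_{0},y_{0})$.
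By (a), the map $\theta=\nu(\lambda_{0},\cdot)$ is an open embedding on an affine neighborhood $U\subset Y\setminus Z$ of $y_{0}$, and
\[
\nu(\lambda_{0},\theta(y))=y,\qquad(\lambda_{0},\theta(y))\notin S\qquad(y\in U).
\]
Differentiating $\nu(\lambda,\nu(\lambda,y_{0}))=y_{0}$, we see that $\partial_{\lambda}\nu(\lambda_{0},b_{0})$ is an isomorphism onto $\T_{y_{0}}Y$.

Take an affine chart $\C^{n}\subset\PP^{n}$ with origin $\lambda_{0}$.
Let $V$ be the set of $(y,v)\in U\times(\C^{n}\setminus\{0\})$ such that the projective closure of $\C v$ misses $S_{\theta(y)}$.
It is Zariski open since projective lines are complete, and it contains $(y_{0},v_{0})$ for general $v_{0}$.
The map
\[
H:V\times\C\to Y\setminus Z,\qquad H(y,v,t)=\nu(tv,\theta(y))
\]
is a submersion.
For $t\neq0$ it is a composition of submersions, and for $t=0$ we have $H(y,v,0)=y$.

Choose $g\in\cO(U\times\C^{n})$ which vanishes outside $V$ but not at $(y_{0},v_{0})$.
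By Lemma \ref{lemma:rescaling}, for large $k$ the map $H(y,v,g(y,v)^{k}t)$ extends to a regular map $s:U\times\C^{n+1}\to Y\setminus Z$.
It agrees with the projection to $U$ to first order along $\{g=0\}$, so it is a submersion everywhere.
With $(v_{0},0)$ as the origin of $\C^{n+1}$, it is a local spray at $y_{0}$.
Its derivative in $t$ at $(y_{0},v_{0},0)$ is a nonzero multiple of $\partial_{\lambda}\nu(\lambda_{0},b_{0})v_{0}$.
These vectors span $\T_{y_{0}}Y$ as $v_{0}$ varies.
Hence the empty set is admissible for $Y\setminus Z$.
\end{proof}

In the last proof, we use sprays along lines in rational charts, as in \cite{AKZ}.

\begin{proof}[Proof of Corollary \ref{corollary:rational}]
Put $n=\dim Y$.
Since $Y$ is algebraically Oka \cite{Banecki,Kaliman}, it suffices to find an admissible set of codimension at least two.
By Chow's lemma and Hironaka's theorem, there is a birational morphism $Y'\to Y$, where $Y'$ is obtained from $\PP^{n}$ by blowups with smooth centers.
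It is an isomorphism over the complement of a closed set $\Delta_{0}\subset Y$ of codimension at least two.
The property of being covered by Zariski open subsets of $\C^{n}$ is preserved by such blowups \cite[Proposition 2.6]{BB}.
Hence $Y\setminus\Delta_{0}$ is covered by finitely many open sets $U_{i}$ with open embeddings $\chi_{i}:U_{i}\to\C^{n}$.

Let $\Delta_{i}\subset Y$ and $I_{i}\subset\PP^{n}$ be the indeterminacy loci of $\chi_{i}:Y\dashrightarrow\PP^{n}$ and of its inverse $\varphi_{i}$.
Both have codimension at least two.
If $z\notin I_{i}$ and $\varphi_{i}(z)\notin\Delta_{i}$, then $\chi_{i}\circ\varphi_{i}=\id$ near $z$, so $\varphi_{i}$ is \'etale at $z$.

Let $y_{0}\in U_{i}$ and let $v\in\C^{n}$ be general.
The projective line through $\chi_{i}(y)$ in the direction $v$ misses $I_{i}$ for $y=y_{0}$, and hence for all $y$ in a Zariski neighborhood of $y_{0}$.
Thus $s(y,t)=\varphi_{i}(\chi_{i}(y)+tv)$ is a local spray at $y_{0}$ with $s(\Sing(s))\subset\Delta_{i}$.
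The derivatives of these sprays span $\T_{y_{0}}Y$.
Therefore $\Delta=\Delta_{0}\cup\bigcup_{i}\Delta_{i}$ is admissible.
\end{proof}

This leaves the following special case of Kusakabe's question.

\begin{question}
Is the empty set admissible for every complete rational manifold?
\end{question}

%
%

\end{document}
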